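\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Ch}{\widehat{\mathbb C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Uniformization by John circle domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the domains in the Riemann sphere that are conformally equivalent to John circle domains, solving a problem of Karafyllia--Ntalampekos. The condition involves only the large-scale geometry of the quasihyperbolic metric. In particular, a John domain is conformally equivalent to a John circle domain if and only if its boundary components are uniformly relatively separated. We also show that the circle domain of a $\delta$-hyperbolic domain is uniform with a constant that depends only on $\delta$, answering a question of the same authors, and we find the optimal order of the logarithm of that constant.
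\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subsetneq\Ch$ be a domain, let $\sigma$ be the spherical metric, and set $d(x)=d_\Omega(x)=\dist_\sigma(x,\partial\Omega)$. The \textit{quasihyperbolic metric} $k=k_\Omega$ is the length metric with element $ds_k=ds_\sigma/d$. It is complete and geodesic. The domain is \textit{$\delta$-hyperbolic} if every side of a geodesic triangle in $(\Omega,k)$ lies within distance $\delta$ of the other two, and \textit{Gromov hyperbolic} if this holds for some $\delta$.

We call $\Omega$ an \textit{$A$-John domain} if there is a point $o\in\Omega$ such that each $x\in\Omega$ is joined to $o$ by a curve $\gamma$ with $\ell_\sigma(\gamma[x,y])\le Ad(y)$ for all $y\in\gamma$; see \cite{NV} for equivalent definitions. We call it \textit{$A$-uniform} if any $x,y\in\Omega$ are joined by a curve $\gamma$ with
\[
\ell_\sigma(\gamma)\le A\sigma(x,y)\quad\text{and}\quad \min\{\ell_\sigma(\gamma[x,z]),\ell_\sigma(\gamma[z,y])\}\le Ad(z),\quad z\in\gamma.
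\]
Uniform domains are John domains. A \textit{circle domain} is a domain whose complementary components are closed round disks or points. Bonk, Heinonen, and Koskela \cite{BHK} showed that uniform domains are Gromov hyperbolic. The following converse, which they conjectured, was proved by Karafyllia and Ntalampekos.

\begin{theorem}[{\cite[Theorem 1.2]{KN1}}]\label{t:kn}
Every Gromov hyperbolic domain is conformally equivalent to a uniform circle domain. The conformal map onto a circle domain is unique up to M\"obius transformations.
\end{theorem}

Two questions about this theorem are raised in \cite{KN1}. One asks for a similar description of the conformal images of \textit{John} circle domains. The other asks whether the uniformity constant, which in \cite{KN1} depends on $\delta$ and on the inradius of $\Omega$, can be bounded in terms of $\delta$ alone. We answer both.

A \textit{gauge} on $\Omega$ is a function $\rho\colon\Omega\to(0,\infty)$ such that $\log\rho$ is $A$-Lipschitz with respect to $k$, for some $A\ge1$. Let $\ell_\rho$ and $d_\rho$ be the length and the metric with element $\rho\,ds_k$. Let $X$ be the completion of $(\Omega,d_\rho)$, and let $\partial_\rho\Omega=X\setminus\Omega$. A family of sets is \textit{$A$-separated} if distinct members satisfy
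\[
\min\{\diam S,\diam T\}\le A\dist(S,T),
\]
and \textit{uniformly relatively separated} if this holds for some $A$. Consider the following conditions, each for some $A\geq 1$.
\begin{enumerate}
\item[(J)] There is $o\in\Omega$ such that each $x\in\Omega$ is joined to $o$ by a curve $\gamma$ with $\ell_\rho(\gamma[x,y])\le A\rho(y)$ for all $y\in\gamma$.
\item[(D)] Each ball of $(\Omega,d_\rho)$ can be covered by $A$ balls of half the radius.
\item[(S)] The components of $\partial_\rho\Omega$ are $A$-separated in the metric $d_\rho$.
\end{enumerate}
These refer only to the metric space $(\Omega,k)$. Deformations of this kind go back to \cite{BKR,BHK}. In \cite{BHK} it is shown that for a Gromov hyperbolic domain the gauge $e^{-\varepsilon k(o,\cdot)}$, with $\varepsilon$ small, produces a uniform metric space.

\begin{theorem}\label{t:main}
For a domain $\Omega\subsetneq\Ch$ the following are equivalent.
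\begin{enumerate}[\normalfont(1)]
\item $\Omega$ is conformally equivalent to a John circle domain.
\item Some gauge on $\Omega$ satisfies {\rm(J)}, {\rm(D)}, and {\rm(S)}.
\item Some gauge on $\Omega$ satisfies {\rm(J)} and {\rm(D)}, and every such gauge satisfies {\rm(S)}.
\end{enumerate}
If $\rho$ is as in {\rm(2)}, there is a conformal map $f$ onto a circle domain $D$ such that $f\colon(\Omega,d_\rho)\to(D,\sigma)$ is quasisymmetric and $D$ is a John domain, with data depending only on $A$. Every conformal map from $\Omega$ onto a circle domain differs from $f$ by a M\"obius transformation.
\end{theorem}

Here $f$ is \textit{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d_\rho(x,a)\le t\,d_\rho(x,b)$ implies $\sigma(f(x),f(a))\le\eta(t)\sigma(f(x),f(b))$. The class in Theorem \ref{t:main} strictly contains that of Theorem \ref{t:kn}. For instance, the complement of $\{0,1,1/2,1/3,\dots\}$ is a John circle domain that is not uniform.

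Koebe conjectured that every domain is conformally equivalent to a circle domain. This was proved for uniform domains by Herron--Koskela \cite{HK}, for countably connected domains by He--Schramm \cite{HS}, and for John domains by Karafyllia--Ntalampekos \cite{KN2}. A proof of the full conjecture has been announced by OpenAI \cite{OA}. We do not use these results, and they do not decide when the circle domain is a John domain. Indeed, \cite[Section 1.2]{KN2} gives John domains, with boundary on a line, whose circle domains are not John. By part (3), the obstruction found there is the only one.

\begin{corollary}\label{c:john}
A John domain is conformally equivalent to a John circle domain if and only if the components of its boundary are uniformly relatively separated. In that case the conformal map is quasisymmetric from the inner spherical metric to the spherical metric.
\end{corollary}

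This extends the results of \cite{He1,NV} for simply connected domains and of \cite[Theorems 1.4, 1.5]{KN1} for inner uniform domains. The quasisymmetric uniformization theorems of \cite{MW,RR,HR} assume Ahlfors $2$-regularity or a substitute for it, and they restrict the set of boundary components. Theorem \ref{t:main} has no hypothesis on area, modulus, or connectivity.

Like Gromov hyperbolicity, our condition is preserved by \textit{quasi-isometries}. These are the maps, not necessarily continuous, that preserve distances up to fixed multiplicative and additive errors and have coarsely dense image.

\begin{corollary}\label{c:qi}
Let $\Phi\colon(\Omega',k_{\Omega'})\to(\Omega,k_\Omega)$ be a quasi-isometry. If $\Omega$ is conformally equivalent to a John circle domain, then so is $\Omega'$. If both are John circle domains, then $\Phi$ induces a quasisymmetric homeomorphism $\partial\Omega'\to\partial\Omega$.
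\end{corollary}

None of (J), (D), (S) can be dropped (Remark \ref{r:indep}). We do not produce a canonical gauge. However, Remark \ref{r:closed} shows that no analogue of Gromov's four-point inequality can describe this class quantitatively.

The next theorem answers the second question.

\begin{theorem}\label{t:hyp}
There is an absolute constant $C$ with the following properties. If $\delta\ge1$ and $\Omega$ is $\delta$-hyperbolic, then every circle domain conformally equivalent to $\Omega$ is $e^{C\delta}$-uniform. For each $\delta\ge C$ there is a $\delta$-hyperbolic domain that is not conformally equivalent to any $e^{\delta/C}$-uniform circle domain.
\end{theorem}

We do not determine the best constant in the exponent.

The proof of Theorem \ref{t:kn} takes limits of uniform circle domains. As noted in \cite{KN2}, this fails for John circle domains, whose limits can have slits. We use instead an exhaustion adapted to the John curves; see \cite{Ra} for exhaustions in Koebe's problem. The main step, Lemma \ref{l:level}, says that a conformal map of small area sends a typical $d_\rho$-sphere into a bounded number of small balls. Its proof is inspired by the shadows of Jones--Smirnov \cite{JS}; compare also \cite{Ki}. Treating a few large disks separately is an idea of Schramm \cite{Sch} and Bonk \cite{Bo}.

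\section{Geometry of gauges}\label{s:gauge}

In Sections \ref{s:gauge} and \ref{s:unif} we fix a gauge $\rho$ that satisfies (J) and (D) with constant $A$. The letters $c,C,N$ denote positive constants depending only on $A$, as do the constants implicit in $\lesssim$ and $\simeq$. Metric notions in $\Ch$ without a subscript refer to $\sigma$.

\subsection{Basic estimates}
The function $\rho$ is $A$-Lipschitz with respect to $d_\rho$, so it extends to $X$. Since $k$ is complete, it vanishes exactly on $\partial_\rho\Omega$. By (J) we have $\diam_\rho X\le2A\rho(o)$, so $X$ is compact by (D). Hence the sets $\{\rho\ge s\}$, $s>0$, are compact subsets of $\Omega$. Since $d_\rho$ is a length metric, $B_\rho(\xi,r)\cap\Omega$ is connected for every $\xi\in X$.

We call the curves in (J) \textit{John curves}. A terminal subcurve of a John curve is a John curve, and
\begin{equation}\label{e:mono}
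\rho(x)\le(1+A^2)\rho(y)\quad\text{if $y$ follows $x$ on a John curve.}
\end{equation}
Set $\lambda=\rho/d$, so that $d_\rho$ has element $\lambda\,ds_\sigma$, and let $W_x=\br B(x,d(x)/4)$. On $B(x,d(x)/2)$ the functions $d,\rho,\lambda$ are comparable to their values at $x$. Therefore, for any gauge,
\begin{equation}\label{e:local}
d_\rho(y,z)\simeq\lambda(x)\sigma(y,z)\ \text{ for }y,z\in W_x,\qquad B_\rho(x,c\rho(x))\subset W_x.
\end{equation}

For a conformal map $g$, let $g^\#$ be the norm of its differential, with the spherical metric in both source and target. Suppose that $g$ is conformal on $B(x,s)$, $s\le\pi/2$, and omits two points at distance at least $1$. Koebe's distortion and one-quarter theorems give
\begin{equation}\label{e:koebe}
\begin{gathered}
\sigma(g(y),g(z))\simeq g^\#(x)\sigma(y,z)\quad\text{for }y,z\in B(x,s/2),\\
g(B(x,s/2))\supset B(g(x),cs\,g^\#(x)).
\end{gathered}
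\end{equation}
To see this, move the omitted points to $0,\infty$ by a uniformly bi-Lipschitz M\"obius map so that $|g(x)|\le1$. Note that $g$ omits two such points whenever its image has area at most $1$.

\begin{lemma}[Boundary components]\label{l:ends}
Let $\widehat\Omega$ be the quotient of $\Ch$ in which each component of $\Ch\setminus\Omega$ is collapsed to a point. The identity of $\Omega$ extends to a continuous surjection $q\colon X\to\widehat\Omega$. The components of $\partial_\rho\Omega$ are the fibers $\widetilde S=q^{-1}(S)$, where $S$ is a component of $\Ch\setminus\Omega$.
\end{lemma}

\begin{proof}
Let $\xi\in\partial_\rho\Omega$. As $r\to0$, the closures in $\Ch$ of the sets $B_\rho(\xi,r)\cap\Omega$ decrease to a continuum that misses $\Omega$. Define $q(\xi)$ to be the component of $\Ch\setminus\Omega$ containing it.

By Zoretti's theorem \cite[VI.3.11]{Wh}, each component $S$ is the intersection of Jordan regions $V_j$ with $\partial V_j\subset\Omega$ and $\br{V_{j+1}}\subset V_j$. If $q(\xi)=S$ and $r<\dist_\rho(\xi,\partial V_j)$, then $B_\rho(\xi,r)\cap\Omega\subset V_j$ by connectedness. Thus $q$ is continuous, and $q^{-1}(S)$ is the intersection of the closures in $X$ of the connected sets $\br{V_j}\cap\Omega$. So $q^{-1}(S)$ is a non-empty continuum. Since $\widehat\Omega\setminus\Omega$ is totally disconnected, the lemma follows.
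\end{proof}

\subsection{Approximation by finitely connected domains}

\begin{lemma}[Exhaustion]\label{l:exh}
There is $A_1=A_1(A)\ge A$ with the following property. For all large $n$ there is a finitely connected domain $U_n$ with $\{\rho\ge1/n\}\subset U_n\subset\br{U_n}\subset\Omega$ such that, for $U=U_n$, each $w\in U$ is joined to $o$ by a curve $\gamma$ in $U$ with
\begin{equation}\label{e:U}
\ell_\rho(\gamma[w,y])\le A_1\lambda(y)d_U(y),\qquad y\in\gamma.
\end{equation}
\end{lemma}

By (J), the last property also holds for $U=\Omega$. In all cases $\lambda d_U\le\rho$.

\begin{proof}
Choose a John curve from each point of $\{\rho\ge1/n\}$, and let $K_n$ be their union. By \eqref{e:mono}, $K_n$ is relatively compact in $\Omega$, so it is covered by finitely many balls $B(p,d(p)/10)$ with $p\in K_n$. Let $U_n$ be the union of the corresponding balls $B(p,d(p)/2)$. This is a finitely connected domain, and $d_{U_n}\ge d/3$ on $K_n$.

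Given $w\in B(p,d(p)/2)$, follow the radius to $p$ and then a John curve in $K_n$. On the radius we have $d_{U_n}(y)\ge\sigma(w,y)$ and $\lambda(y)\simeq\lambda(p)$. Afterwards, by \eqref{e:mono}, the length traveled is at most $C\rho(p)+A\rho(y)\lesssim\rho(y)\le3\lambda(y)d_{U_n}(y)$.
\end{proof}

\subsection{Level sets}

\begin{lemma}[Images of spheres]\label{l:level}
Let $U$ be $\Omega$ or one of the domains $U_n$, and let $g\colon U\to\Ch$ be a conformal embedding. Let $x\in X$, $\varphi=d_\rho(x,\cdot)$, and $0<3r\le\varphi(o)$. Let $m$ be the spherical area of $g(U\cap\{r/2<\varphi<3r\})$. Then for some $t\in[r,2r]$ the set $g(U\cap\{\varphi=t\})$ is covered by $N$ closed balls of radius $C\sqrt m$.
\end{lemma}

\begin{proof}
We may assume that $m\le1$. For a Borel set $I\subset\R$, let $\nu(I)$ be the area of $g(U\cap\varphi^{-1}(I\cap(r/2,3r)))$. The measure $\nu$ has mass $m$. By the weak-type maximal inequality there is $t\in[r,2r]$ such that
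\begin{equation}\label{e:max}
\nu([t-s,t+s])\lesssim ms/r\quad\text{for all }s>0.
\end{equation}

Let $w\in U$ with $\varphi(w)=t$. Parametrize the curve $\gamma$ of \eqref{e:U} by $\rho$-arclength; its length is at least $r$. Let $0<s\le r/4$ and $y=\gamma(s)$. By \eqref{e:U} and \eqref{e:local}, for a small $c$ the ball $B=B(y,cs/\lambda(y))$ lies in $U\cap W_y\cap B_\rho(y,s)$. Hence $|\varphi-t|<2s$ on $B$, and the area of $g(B)$ is at most $\min\{1,Cms/r\}$. By \eqref{e:koebe},
\[
s\,g^\#(y)/\lambda(y)\lesssim(ms/r)^{1/2}.
\]
The speed of $g\circ\gamma$ is $g^\#/\lambda$. Thus, for $w^*=\gamma(r/4)$,
\[
\sigma(g(w),g(w^*))\lesssim\int_0^{r/4}\Big(\frac m{rs}\Big)^{1/2}ds\lesssim\sqrt m .
\]
By \eqref{e:local} and \eqref{e:koebe} with $s=r/4$, there is also $c'>0$ such that $B_\rho(w^*,c'r)\subset U$ and $g(B_\rho(w^*,c'r))$ has diameter at most $C\sqrt m$. All the points $w^*$ lie in $B_\rho(x,3r)$. By (D) they split into $N$ sets of $\rho$-diameter less than $c'r$, and the claim follows.
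\end{proof}

The next two lemmas do not involve the gauge, and $N$ is arbitrary in them.

\begin{lemma}[Level sets in circle domains]\label{l:sep}
Let $G$ be a circle domain and $\psi\colon G\to\R$ be continuous. Let $E,F\subset G$ be non-empty connected sets with $\psi<t$ on $E$ and $\psi>t$ on $F$. Let $Y$ be the closure of $\{\psi=t\}$ in $\Ch$.
\begin{enumerate}[\normalfont(a)]
\item There is a continuum $Z$ that separates $E$ from $F$ and lies in the union of $Y$ and the components of $\Ch\setminus G$ that meet $Y$.
\item If $Z$ lies in the union of $N$ closed balls of radius $\theta$ and at most one component of $\Ch\setminus G$, then $\min\{\diam E,\diam F\}\le2N\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact set $Y\cup(\Ch\setminus G)$ separates $E$ from $F$, so one of its components $Z$ does \cite[Theorem V.14.3]{Ne}. No component of $\Ch\setminus G$ separates the sphere, so $Z$ meets $Y$. The closure of each component of $Z\setminus Y$ meets $Y$ \cite[I.10.2]{Wh}, and it is a connected subset of $\Ch\setminus G$. This proves (a).

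For (b), suppose that both diameters exceed $2N\theta$. Two intersecting closed balls lie in a closed ball whose radius is the sum of their radii. So we may replace the $N$ balls by disjoint closed balls with radii summing to at most $N\theta$. Neither $E$ nor $F$ is contained in their union.

Let $O$ be the complement of the given component, or $\Ch$ if there is none. Every circle meets $O$ in a connected set. Hence $O$ remains connected when the disjoint balls are removed, since a path in $O$ can be rerouted along slightly larger circles. The remaining set meets $E$ and $F$ and misses $Z$, a contradiction.
\end{proof}

\begin{lemma}[Separated families]\label{l:family}
Let $\mathcal S$ be a $\Lambda$-separated family of closed sets in a metric space, where $\Lambda\geq1$. Let $Y$ be covered by $N$ closed balls of radius $r>0$. Suppose that a connected set $Z$ lies in the union of $Y$ and the members of $\mathcal S$ that meet $Y$. Then $Z$ lies in the union of $N$ closed balls of radius $C(N,\Lambda)r$ and at most one member of $\mathcal S$.
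\end{lemma}

\begin{proof}
Each ball meets at most one member of diameter greater than $2\Lambda r$. Let $\theta_i=2\Lambda(4N\Lambda)^ir$. For some $i\in\{0,\dots,N\}$, no member meeting $Y$ has diameter in $(\theta_i,\theta_{i+1}]$. Set $\theta=\theta_i$, and call a member large if it meets $Y$ and has diameter greater than $\theta$.

There are at most $N$ large members, and their mutual distances exceed $4N\theta$. Together with the $N$ concentric closed balls of radius $2\theta$, they form a finite closed cover of $Z$. A chain of these balls has diameter at most $4N\theta$, so it cannot join two large members. Hence $Z$ meets at most one large member.
\end{proof}

\section{Uniformization by circle domains}\label{s:unif}

In this section we assume in addition that $\rho$ satisfies (S) with constant $A$, and we construct the map $f$ of Theorem \ref{t:main}.

\subsection{Estimates for the approximating domains}
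We call the components of $\Ch\setminus U_n$ \textit{holes}. The boundary of a hole is a continuum in $\Omega$ on which $\rho<1/n$. The holes need not be uniformly relatively separated, but they are so above any fixed scale.

\begin{lemma}[Separation of holes]\label{l:holes}
For each $s>0$ and all large $n$, distinct holes $H,H'$ of $U_n$ satisfy
\[
\min\{\diam_\rho\partial H,\diam_\rho\partial H'\}\le A\dist_\rho(\partial H,\partial H')+s.
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for holes $H_n,H_n'$ along a subsequence. We may assume that $\partial H_n$ and $\partial H_n'$ converge in the Hausdorff metric of $X$ to continua $K,K'\subset\partial_\rho\Omega$. Both have diameter at least $A\dist_\rho(K,K')+s$. By (S) they lie in the same component $\widetilde S$. Let $H_n^*$ be the hole that contains $S$. After passing to a subsequence and relabeling, we have $H_n\ne H_n^*$.

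Choose distinct points $\xi_1,\xi_2,\xi_3\in K$ and a small $\eta>0$. The sets $V_i=B_\rho(\xi_i,\eta)\cap\Omega$ are disjoint domains on which $\rho\le A\eta$. We take $\eta$ so small that they do not contain $o$ and their mutual $\rho$-distances exceed $A_1A\eta$.

For large $n$, each $V_i$ meets $H_n$. It also meets $H_n^*$, by Lemma \ref{l:ends} and because $S$ lies in the interior of $H_n^*$. So $V_i$ contains a Jordan arc $\beta_i$ from $H_n$ to $H_n^*$ whose interior misses both holes. The domain $\Ch\setminus(H_n\cup H_n^*)$ is doubly connected. Hence collapsing these two holes to points gives a sphere, in which $\beta_1\cup\beta_2\cup\beta_3$ is a $\theta$-curve. Each complementary component of a $\theta$-curve is bounded by just two of the arcs.

Since there are finitely many holes, $\beta_i$ contains a point of $U_n$. Join that point to $o$ by a curve in $U_n$ as in \eqref{e:U}. This curve cannot meet $V_j$ for $j\ne i$, since it would arrive there after length at most $A_1A\eta$. So after it last meets $\beta_i$, it runs in the complementary component of the $\theta$-curve that contains $o$. The boundary of this component therefore contains interior points of all three arcs, a contradiction.
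\end{proof}

\begin{prop}[Distortion of large annuli]\label{p:key}
For each $\varepsilon\in(0,1)$ there is $M=M(A,\varepsilon)$ such that the following holds for every $r>0$ and all $n\ge n_0(r)$. Let $g$ map $U_n$ conformally onto a circle domain, and let $x\in X$. If $E\subset U_n\cap B_\rho(x,r)$ and $F\subset U_n\setminus B_\rho(x,Mr)$ are connected and $o\in F$, then
\[
\min\{\diam g(E),\diam g(F)\}\le\varepsilon.
\]
\end{prop}

\begin{proof}
Choose $n_0(r)$ by Lemma \ref{l:holes} with $s=r$. Let $\theta=\varepsilon/(4N)$, with $N$ as in Lemma \ref{l:level}. For an integer $J$ to be chosen, set $r_j=(10A)^jr$, $1\le j\le J$, and $M=3(10A)^J$. Let $\varphi=d_\rho(x,\cdot)$.

The annuli $\{r_j/2<\varphi<3r_j\}$ are disjoint, so the areas of their images sum to at most $4\pi$. For all but $C\theta^{-2}$ indices $j$, Lemma \ref{l:level} thus gives $t_j\in[r_j,2r_j]$ such that the closure $Y_j$ of $g(U_n\cap\{\varphi=t_j\})$ is covered by $N$ closed balls of radius $\theta$. We consider only these indices.

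If a component of $\Ch\setminus g(U_n)$ meets $Y_j$, then the boundary of the corresponding hole meets $\{\varphi=t_j\}$. If two distinct components each met both $Y_i$ and $Y_j$, where $i<j$, then Lemma \ref{l:holes} would give $r_j-2r_i\le4Ar_i+r$, which is false. By comparison of areas, at most $C\theta^{-2}$ components have diameter greater than $\theta$. So at most $C\theta^{-4}$ of the sets $Y_j$ meet two such components.

Hence, for $J=J(A,\varepsilon)$ large, some $Y_j$ meets at most one component of diameter greater than $\theta$. Apply Lemma \ref{l:sep} to $\varphi\circ g^{-1}$, $t_j$, $g(E)$, and $g(F)$. The continuum $Z$ lies in the union of $N$ closed balls of radius $2\theta$ and at most one component. We obtain the bound $4N\theta=\varepsilon$.
\end{proof}

\subsection{The limit map}
Fix $o_1,o_2,o_3\in W_o$ with mutual distances at least $d(o)/4$. By Koebe's theorem for finitely connected domains \cite[Theorem 15.7.9]{Co}, for large $n$ there is a conformal map $f_n$ from $U_n$ onto a circle domain that sends $o_1,o_2,o_3$ to $0,1,\infty$.

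Each ball $B(x,d(x)/20)$ contains at most one of the points $o_i$, so $f_n$ omits two of the values $0,1,\infty$ on it. By \eqref{e:koebe}, after passing to a subsequence, $f_n$ converges locally uniformly to a conformal map $f\colon\Omega\to D$. Moreover, \eqref{e:koebe} applies to $f$ on each of these balls.

\begin{lemma}\label{l:qs}
The map $f\colon(\Omega,d_\rho)\to(D,\sigma)$ is quasisymmetric, quantitatively.
\end{lemma}

\begin{proof}
Let $x,a,b\in\Omega$ be distinct, and set $r=d_\rho(x,a)$ and $R=d_\rho(x,b)$. We show that if $R\ge L^2r$ for a sufficiently large $L=L(A)$, then
\begin{equation}\label{e:weak}
\sigma(f(x),f(a))<\sigma(f(x),f(b)).
\end{equation}
This means that $f^{-1}$ is weakly quasisymmetric. Such a map from a connected doubling space into a doubling space is quasisymmetric, and so is its inverse, quantitatively \cite[Theorem 10.19, Proposition 10.6]{He2}.

\smallskip\noindent
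\textbf{Case 1:} $\rho(x)\ge R/L$. Let $s=cR/(L\lambda(x))$, with $c$ small. Then $s\le d(x)/20$, and \eqref{e:local} gives $b\notin B(x,s)$ and $\sigma(x,a)\lesssim s/L$. By \eqref{e:koebe}, the left side of \eqref{e:weak} is at most $Csf^\#(x)/L$ and the right side is at least $c'sf^\#(x)$. This proves \eqref{e:weak} for large $L$.

\smallskip\noindent
\textbf{Case 2:} $\rho(x)<R/L$. Let $E\subset B_\rho(x,2r)$ be a curve in $\Omega$ from $x$ to $a$. Let $F$ be the union of $W_o$ and a John curve from $b$. On the John curve we have $R\le d_\rho(x,y)+A\rho(y)$, and on $W_o$ we have $R\le2A\rho(o)\lesssim\rho(y)$. Since $\rho$ is Lipschitz, $R\lesssim d_\rho(x,y)+\rho(x)$ for all $y\in F$. For large $L$, therefore, $F$ misses $B_\rho(x,2Mr)$, where $M=M(A,1/2)$. Applying Proposition \ref{p:key} to $T\circ f_n$ and letting $n\to\infty$, we get
\begin{equation}\label{e:half}
\min\{\diam T(f(E)),\diam T(f(F))\}\le1/2
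\end{equation}
for every M\"obius transformation $T$.

Suppose that \eqref{e:weak} fails. After a rotation of the target, $f(x)=0$ and $|f(b)|\le|f(a)|$, and $f(F)$ still contains two antipodal points. If $|f(a)|\ge1/2$, then \eqref{e:half} fails for the identity. Otherwise let $T(z)=z/f(a)$. Then $T(f(E))$ contains $0$ and $1$, while $T(f(F))$ meets both $\{|z|\le1\}$ and $\{|z|\ge2\}$. Since $\sigma(1,2)>1/2$, this again contradicts \eqref{e:half}.
\end{proof}

\begin{lemma}\label{l:isjohn}
The domain $D$ is a $C(A)$-John domain.
\end{lemma}

\begin{proof}
Set $h(y)=f^\#(y)d(y)$ and $B_y=B(y,d(y)/40)$. By \eqref{e:koebe} and \eqref{e:local},
\[
\diam f(B_y)\simeq h(y)\lesssim d_D(f(y))\quad\text{and}\quad\diam_\rho B_y\simeq\rho(y).
\]
Since $\Omega$ is connected, $f$ is quasisymmetric with $\eta(t)=C\max\{t^\alpha,t^{1/\alpha}\}$ for some $\alpha=\alpha(A)\in(0,1]$ \cite[Theorem 11.3]{He2}.

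Let $\gamma$ be a John curve, parametrized by $\rho$-arclength. Let $y=\gamma(s)$ and $z=\gamma(s_0)$, where $s\le s_0$. By (J) and \eqref{e:mono}, $\diam_\rho(B_y\cup B_z)\simeq\rho(z)$. Comparing both $B_y$ and $B_z$ with their union \cite[Proposition 10.8]{He2}, we obtain $h(y)\lesssim(\rho(y)/\rho(z))^\alpha h(z)$. As $\rho(y)\ge s/A$ and $s_0\le A\rho(z)$,
\[
\ell_\sigma(f\circ\gamma|_{[0,s_0]})=\int_0^{s_0}\frac{h(\gamma(s))}{\rho(\gamma(s))}\,ds
\lesssim\frac{h(z)}{\rho(z)^\alpha}\int_0^{s_0}s^{\alpha-1}ds\lesssim d_D(f(z)).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:iscircle}
The domain $D$ is a circle domain.
\end{lemma}

\begin{proof}
Let $S'$ be a component of $\Ch\setminus D$, corresponding under $f$ to the component $S$ of $\Ch\setminus\Omega$. Let $H_n$ be the hole that contains $S$, and let $\Delta_n$ be the corresponding component of $\Ch\setminus f_n(U_n)$. Along a subsequence, $\Delta_n$ converges in the Hausdorff metric to a set $\Delta$. Each compact subset of $D$ lies in $f_n(U_n)$ for large $n$. So $\Delta$ misses $D$, and it is a closed round disk or a point.

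It suffices to show that $\partial S'\subset\Delta$. Indeed, then $\Delta\subset S'$ by connectedness. Also, the connected set $\Ch\setminus\Delta$ contains $D$ and misses $\partial S'$, so it misses $S'$.

Let $p\in\partial S'$. Being quasisymmetric, $f$ extends continuously to $X$, and $p=f(\xi)$ for some $\xi\in\widetilde S$. Fix $\varepsilon\in(0,1)$ and let $M=M(A,\varepsilon)$. Choose $r>0$ so small that $W_o$ misses $B_\rho(\xi,2Mr)$ and $f(B_\rho(\xi,2r))\subset B(p,\varepsilon)$.

For large $n$ the connected set $B_\rho(\xi,r)\cap\Omega$ meets both $U_n$ and $H_n$, so it meets $\partial H_n$. Hence there is $w_n\in U_n\cap B_\rho(\xi,r)$ with $\dist(f_n(w_n),\Delta_n)<\varepsilon$. Let $E_n$ be the initial part, of $\rho$-length $r$, of the curve \eqref{e:U} from $w_n$, and let $y_n$ be its endpoint. Proposition \ref{p:key}, with $F=W_o$, gives $\sigma(f_n(w_n),f_n(y_n))\le\varepsilon$ for large $n$.

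Since $\rho(y_n)\ge r/A_1$, the points $y_n$ stay in a compact subset of $\Omega$, so $\sigma(f_n(y_n),f(y_n))\to0$. Finally, $\sigma(f(y_n),p)<\varepsilon$. Thus $\dist(p,\Delta)\le3\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Characterization and quasi-isometric invariance}

\subsection{Geometry of John domains}

\begin{lemma}[The inner metric]\label{l:inner}
If $\Omega$ is a John domain, then $\rho=d$ is a gauge that satisfies {\rm(J)} and {\rm(D)}. It satisfies {\rm(S)} if and only if the components of $\partial\Omega$ are uniformly relatively separated in the spherical metric.
\end{lemma}

\begin{proof}
The function $\log d$ is $1$-Lipschitz with respect to $k$, the metric $d_\rho$ is the inner spherical metric, and (J) is the John condition.

Let $Q\subset\Omega$ have spherical diameter at most $r$. Follow a John curve from each point of $Q$ for length $r/8$, or until it reaches $o$. The endpoints other than $o$ satisfy $d\ge r/(8A)$. They split into boundedly many sets of spherical diameter less than $r/(8A)$, and on each such set $d_\rho=\sigma$. Hence $Q$ is covered by $N=N(A)$ balls of $\rho$-radius $r/4$. This proves (D).

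The identity extends to a $1$-Lipschitz map $\iota\colon X\to\br\Omega$. In the notation of Lemma \ref{l:ends}, $\iota(\widetilde S)=\partial S$, and the sets $\partial S$ are the components of $\partial\Omega$. By the above, the $\iota$-preimage of a set of diameter at most $r$, where $r>0$, is covered by $N$ closed balls of $\rho$-radius $r$. Since $\widetilde S$ is connected,
\[
\diam\partial S\le\diam_\rho\widetilde S\le2N\diam\partial S,\qquad\dist_\rho(\widetilde S,\widetilde T)\ge\dist(\partial S,\partial T).
\]
So separation of the components of $\partial\Omega$ implies (S).

Conversely, assume (S). Let $\beta$ be a shortest arc from $\partial S$ to $\partial T$, where $S\ne T$, and let $r$ be its length. Let $Z$ be the $q$-preimage of the projection of $\beta$ to $\widehat\Omega$. It is connected, because $q$ is a continuous surjection of compact Hausdorff spaces with connected fibers. It is the union of $Y=\iota^{-1}(\beta)$ and the components of $\partial_\rho\Omega$ that meet $Y$, and these include $\widetilde S$ and $\widetilde T$. By Lemma \ref{l:family}, one of $\widetilde S,\widetilde T$ is covered by $N$ balls of radius $Cr$. Being connected, it has diameter at most $2NCr$.
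\end{proof}

\begin{lemma}[Separation of disks]\label{l:disks}
Let $D$ be an $A$-John circle domain. The complementary components of every M\"obius image of $D$ are $C(A)$-separated. Any two of them have distance at least $c(A)$ in a suitable M\"obius image.
\end{lemma}

\begin{proof}
Consider two complementary disks of $D$ at distance $r$, the smaller having diameter $R$. The shortest arc between them contains a point $x\in D$, and $d(x)\le r$. Also, $R\le\diam D\le2Ad(o)$. If $R/r$ is large, a John curve from $x$ therefore has length greater than $2Ar$. At length $2Ar$ it passes through the center of a ball of radius $2r$ that lies in $D$.

Now magnify the metric by $1/r$ about $x$. As $R/r\to\infty$, the two disks subconverge to half-planes at distance $1$, and the strip between them contains no ball of radius $2$. Hence $R/r\le C(A)$.

For two disjoint disks, a lower bound on $r/R$ is quantitatively equivalent to a lower bound on the modulus of the annulus between them. This modulus is M\"obius invariant, which gives the first claim. For the second, map the annulus onto $\{1/a<|z|<a\}$. If one of the two components is a point, send it to $\infty$ and the other into $\{|z|\le1/2\}$.
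\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Lemmas \ref{l:qs}--\ref{l:iscircle} show that (2) implies (1), with the stated properties of $f$. By \cite[Corollary 1.7]{NY}, every conformal map from a John circle domain onto a circle domain is a M\"obius transformation. This gives uniqueness. Clearly (3) implies (2).

Assume (1), and let $f\colon\Omega\to D$ be a conformal map onto a John circle domain. By Lemmas \ref{l:inner} and \ref{l:disks}, the gauge $d_D$ satisfies (J), (D), and (S). The map $f$ is bi-Lipschitz for the quasihyperbolic metrics. This is \cite[Theorem 4.1]{KN1} if $\partial\Omega$ has at least two points, and otherwise $f$ is M\"obius and the claim is immediate. Hence $d_D\circ f$ is a gauge on $\Omega$ that satisfies the three conditions.

It remains to prove (S) for an arbitrary gauge $\rho$ satisfying (J) and (D). Constants may now depend also on the John constant of $D$. Let $\widetilde S\ne\widetilde T$ be components of $\partial_\rho\Omega$. Let $r$ be their distance and $R>0$ the smaller of their diameters, and choose $x\in\widetilde S$ with $\dist_\rho(x,\widetilde T)=r$. By Lemma \ref{l:disks}, there is a conformal map $g$ of $\Omega$ onto a circle domain with $C$-separated complementary components, in which the components corresponding to $S$ and $T$ have distance at least $c$.

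Let $E=B_\rho(x,2r)\cap\Omega$. Choose $\xi\in\widetilde S$ and $\zeta\in\widetilde T$ at distance at least $R/2$ from $x$. Let $F$ be the union of the sets $B_\rho(\xi,R/4)\cap\Omega$ and $B_\rho(\zeta,R/4)\cap\Omega$, together with a John curve from a point of each. Both $E$ and $F$ are connected and accumulate at $\widetilde S$ and $\widetilde T$. So $g(E)$ and $g(F)$ have diameter at least $c$. Since $\rho(x)=0$, every $y\in F$ satisfies
\[
R/4\le d_\rho(x,y)+A\rho(y)\le(1+A^2)d_\rho(x,y).
\]

Suppose that $12(1+A^2)10^Jr\le R$ for some integer $J\ge1$. Among the radii $10^jr$, $1\le j\le J$, there is one for which the area $m$ in Lemma \ref{l:level} is at most $4\pi/J$. The image of the resulting level set is covered by $N$ closed balls of radius $CJ^{-1/2}$, and $E,F$ lie on opposite sides of that level. Applying Lemma \ref{l:sep}(a), Lemma \ref{l:family}, and Lemma \ref{l:sep}(b) in turn, we obtain $c\lesssim J^{-1/2}$. So $J$ is bounded, and $R\lesssim r$. This proves (3).\qed

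\smallskip
Corollary \ref{c:john} follows from Theorem \ref{t:main} and Lemma \ref{l:inner}.

\subsection{Proof of Corollary \ref{c:qi}}
Let $\rho$ be a gauge on $\Omega$ satisfying (J), (D), and (S), and let $\Psi$ be a coarse inverse of $\Phi$. Constants may depend also on $\Phi$ and $\Psi$. For large $C$, the formula
\[
\log\rho'(x)=\inf_{y\in\Omega'}\{\log\rho(\Phi(y))+Ck_{\Omega'}(x,y)\}
\]
defines a gauge on $\Omega'$ with $\rho'\simeq\rho\circ\Phi$, and hence $\rho\simeq\rho'\circ\Psi$.

Divide a curve $\gamma$ in $\Omega'$ starting at $x$ into pieces of quasihyperbolic length $1$, the last possibly shorter. Join the $\Phi$-images of consecutive division points by geodesics. The new curve has $\rho$-length at most $C(\rho'(x)+\ell_{\rho'}(\gamma))$, and corresponding initial subcurves satisfy the same bound. The same holds for $\Psi$. Therefore
\begin{equation}\label{e:qi}
d_\rho(\Phi(x),\Phi(y))+\rho(\Phi(x))\simeq d_{\rho'}(x,y)+\rho'(x).
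\end{equation}
Thus $\Phi$ induces a bi-Lipschitz bijection $\partial_{\rho'}\Omega'\to\partial_\rho\Omega$, which gives (S) for $\rho'$. To obtain (J), transfer a John curve from $\Phi(x)$ by $\Psi$ in this way, precede it by a geodesic from $x$ to $\Psi(\Phi(x))$, and use \eqref{e:mono}.

For (D), let $P$ be a subset of a $\rho'$-ball of radius $r$, with mutual distances at least $r/2$. We bound its cardinality. First consider the points of $P$ where $\rho'\le cr$, with $c$ small. By \eqref{e:qi}, their images have mutual distances comparable to $r$, so their number is bounded.

At the remaining points the values of $\rho'$ are all comparable to one number $s\gtrsim r$, since $\rho'$ is Lipschitz with respect to $d_{\rho'}$. Their images form a set of $\rho$-diameter at most $Cs$ on which $\rho\simeq s$. By (D) and \eqref{e:local}, this set is covered by boundedly many $k_\Omega$-balls of radius $1$. So these points of $P$ lie in boundedly many $k_{\Omega'}$-balls of bounded radius, and hence in boundedly many sets $W_x$. By \eqref{e:local} and the doubling property of $\sigma$, each $W_x$ contains boundedly many points of $P$. This proves (D), and Theorem \ref{t:main} gives the first claim.

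Suppose now that both domains are John circle domains. By Theorem \ref{t:main}, including its uniqueness statement, the identity maps $(\Omega,d_\rho)\to(\Omega,\sigma)$ and $(\Omega',d_{\rho'})\to(\Omega',\sigma)$ are quasisymmetric. They extend to the completions. Composing them with the bi-Lipschitz boundary map above proves the second claim.\qed

\begin{remark}\label{r:indep}
By Lemma \ref{l:inner} and Corollary \ref{c:john}, any John domain whose boundary components are not uniformly relatively separated shows that (S) cannot be dropped.

Next let $\Omega=\mathbb C\setminus\mathbb Z^2$. It is not a John domain, and its conformal embeddings are M\"obius, so (1) fails. The gauge $d$ satisfies (D) and (S). The gauge $e^{-k(o,\cdot)}$ satisfies (J) along geodesics. It also satisfies (S): each complementary point is surrounded by loops that shrink to it and have $\rho$-length tending to $0$, so it gives a single point of $\partial_\rho\Omega$.
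\end{remark}

\begin{remark}\label{r:closed}
Let $K\subset[0,1]$ be a compact set whose components are not uniformly relatively separated. Let $K_n\subset K$ be finite sets converging to $K$ in the Hausdorff metric. Moving away from the real axis shows that $\Omega=\Ch\setminus K$ and the circle domains $\Omega_n=\Ch\setminus K_n$ are $A_0$-John for an absolute $A_0$.

We have $d_{\Omega_n}\to d_\Omega$ uniformly, and curves of bounded quasihyperbolic length from a fixed point stay a definite distance from the boundary. Hence $k_{\Omega_n}\to k_\Omega$ pointwise on $\Omega\times\Omega$. So a closed condition on the mutual distances of finitely many points that holds in all $A_0$-John circle domains also holds in $\Omega$. Yet $\Omega$ is not conformally equivalent to a John circle domain, by Corollary \ref{c:john}.
\end{remark}

\section{Gromov hyperbolic domains}

In this section all constants are absolute and $\delta\ge1$.

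\subsection{Conformal invariance of hyperbolicity}

\begin{lemma}\label{l:inv}
Every conformal image of a $\delta$-hyperbolic domain is $C\delta$-hyperbolic.
\end{lemma}

\begin{proof}
Hyperbolicity of geodesic spaces is quantitatively invariant under quasi-isometries \cite[Theorem 5.2.12]{GH}. Rescaling by $1/\delta$ shows that a quasi-isometry with absolute constants changes $\delta\ge1$ by at most an absolute factor.

Punctured spheres are all isometric, so assume that the complement has at least two points. By \cite[Theorem 4.1]{KN1}, a conformal map between domains whose complements have diameter at least $1$ is $C$-bi-Lipschitz for the quasihyperbolic metrics. It therefore suffices to show that a domain whose complement has diameter less than $1$ has a M\"obius image with complement of diameter at least $1$ and a comparable hyperbolicity constant.

After a rotation, such a domain is $\varepsilon\Omega_0$, where $0<\varepsilon<1$ and $\{0,1\}\subset\Ch\setminus\Omega_0\subset\{|z|\le1\}$. Its quasihyperbolic element, pulled back to $\Omega_0$, is comparable to
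\[
\frac{|dz|}{\min_{w\in\partial\Omega_0}|z-w|}\ \ (|z|\le2),\qquad
\frac{|dz|}{|z|}\ \ (2\le|z|\le2/\varepsilon),\qquad
\frac{|dz|}{\varepsilon|z|^2}\ \ (|z|\ge2/\varepsilon).
\]
With $\varepsilon=1$ this describes $k_{\Omega_0}$. Attach a segment of length $\log(1/\varepsilon)$ to $(\Omega_0,k_{\Omega_0})$ at $z=2$. Send $\varepsilon z$ to $z$ if $|z|\le2$, and otherwise to the point of the segment at height $\min\{\log|z/2|,\log(1/\varepsilon)\}$. By the displayed estimates, this is a quasi-isometry with absolute constants. Attaching a segment does not affect the thinness of triangles.
\end{proof}

\subsection{Geodesics in hyperbolic domains}
Hyperbolic circle domains were shown to be uniform in \cite[Section 7]{BHK} by a modulus argument. The next lemma is a version of that argument with linear dependence on $\delta$.

\begin{lemma}\label{l:pencil}
Let $D$ be a $\delta$-hyperbolic domain, and let $z$ lie on a quasihyperbolic geodesic from $x$ to $y$. Let $\alpha$ be a curve in $D$ from $x$ to $y$, and let $w\notin D$. Then some $a\in\alpha$ satisfies $|\log\sigma(a,w)-\log\sigma(z,w)|\le C\delta$.
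\end{lemma}

\begin{proof}
The function $v=\log\sigma(\cdot,w)-\log\sigma(z,w)$ is $1$-Lipschitz with respect to $k$. Let $T=\min_\alpha|v|$. Write $(a|b)=\frac12(k(z,a)+k(z,b)-k(a,b))$ and $Q(a,b)=e^{-\varepsilon(a|b)}$. Here $\varepsilon=c/\delta\le1/2$, with $c$ so small that hyperbolicity gives
\[
Q(a,a')\le\sqrt2\max\{Q(a,b),Q(b,a')\}.
\]
If $k(z,x)\le2/\varepsilon$, then $T\le2/\varepsilon$ and we are done. So assume otherwise.

We use the standard chain construction \cite[Chapter 7]{GH}. Let $u(a)$ be the infimum of $\sum_{i=1}^nQ(a_{i-1},a_i)$ over all chains with $n\geq1$, $a_0=x$, and $a_n=a$. Then $u(a)\ge Q(x,a)/2$. This follows by induction on $n$, upon splitting a chain into one link and at most two subchains, each with at most half of the sum. Moreover, $|u(a)-u(b)|\le Q(a,b)$, and $\log u$ is $\varepsilon$-Lipschitz.

We have $u(x)\le e^{-2}<1/4$ and $u(y)\ge1/2$. So for each $t\in[1/4,1/2]$ there is $a_t\in\alpha$ with $u(a_t)=t$. Let $\beta_t$ be a geodesic from $z$ to $a_t$.

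Let $P$ be a maximal subset of $\{|v|\le T\}$ with mutual $k$-distances at least $1$, and set $b(p)=d(p)/\sigma(p,w)$. The balls $B(p,d(p)/3)$, $p\in P$, are disjoint and lie in $\{|v|\le T+1\}$. Integrating $\sigma(\cdot,w)^{-2}$ over this annulus gives
\begin{equation}\label{e:energy}
\sum_{p\in P}b(p)^2\lesssim T+1.
\end{equation}
On $\br B_k(p,1)$ the gradient of $v$ with respect to $k$ is at most $Cb(p)$, and a geodesic spends length at most $2$ in this ball. Along $\beta_t$ the function $|v|$ goes from $0$ to at least $T$. Hence $T\lesssim\sum b(p)$, summed over the $p\in P$ whose closed unit balls meet $\beta_t$.

Let $P_m=\{p\in P:m\le k(z,p)<m+1\}$. Boundedly many points of each $P_m$ occur in this sum. Each of them satisfies $(p|a_t)\ge m-1$, so $|u(p)-t|\le2e^{-\varepsilon m}$. Thus
\[
T\lesssim\sum_{m\geq 0}\Big(\sum_{p\in P_m,\ |u(p)-t|\le2e^{-\varepsilon m}}b(p)^2\Big)^{1/2}.
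\]
Integrate over $t\in[1/4,1/2]$ and use the Cauchy--Schwarz inequality twice, together with \eqref{e:energy}:
\[
T\lesssim\sum_{m\geq0}e^{-\varepsilon m/2}\Big(\sum_{p\in P_m}b(p)^2\Big)^{1/2}\lesssim\big(\delta(T+1)\big)^{1/2}.
\]
It follows that $T\lesssim\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:hyp}}
Let $D$ be a circle domain conformally equivalent to $\Omega$. By Lemma \ref{l:inv} it is $C\delta$-hyperbolic. Let $M=e^{C'\delta}$ be the resulting bound for the ratio of distances in Lemma \ref{l:pencil}. We use two facts. First, the intersection of $D$ with an open round disk is connected \cite[proof of Lemma 2.13]{KN1}. Second, if $\sigma(a,b)\le d(a)/2$, then $k(a,b)\le2\sigma(a,b)/d(a)\le1$, so a geodesic from $a$ to $b$ has spherical length at most $C\sigma(a,b)$.

Let $\gamma$ be a geodesic from $x$ to $y$, and set $\tau(z)=\min\{\sigma(x,z),\sigma(y,z)\}$. Given $z\in\gamma$, let $w\in\partial D$ be nearest to $z$. If $R<\tau(w)$, then $x$ and $y$ can be joined in $D\setminus\br B(w,R)$, and Lemma \ref{l:pencil} gives $R\le Md(z)$. Therefore
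\begin{equation}\label{e:cigar}
\tau(z)\le2Md(z),\qquad z\in\gamma.
\end{equation}

We claim that $\ell_\sigma(\gamma)\lesssim M^2\sigma(x,y)$. We may assume that $\sigma(x,y)>d(x)/2$. Let $w\in\partial D$ be nearest to $x$, and join $x$ and $y$ in $D\cap B(w,3\sigma(x,y))$. Lemma \ref{l:pencil} shows that $\tau\le6M\sigma(x,y)$ on $\gamma$.

The part of $\gamma$ where $s<\tau\le2s$ is covered by $CM^2$ balls of radius $s/(20M)$ centered on that part. By \eqref{e:cigar}, each radius is at most one tenth of the distance from the center to $\partial D$. By the second fact, $\gamma$ has length at most $Cs/M$ in each ball. Summing over dyadic $s\le6M\sigma(x,y)$ proves the claim.

Applying the claim to $\gamma[x,z]$ and $\gamma[z,y]$ and using \eqref{e:cigar}, we see that one of them has length at most $CM^3d(z)$. So $D$ is $CM^3$-uniform, which proves the first assertion.

For the second, let $\Omega_n$ be the complement of the $n$-th roots of unity, with $n$ large. Remove the balls of radius $1/n$ about the roots. Moving along meridians shows that what remains has quasihyperbolic diameter at most $C\log n$. Each punctured ball is, up to a bounded additive error, a ray. So $(\Omega_n,k)$ agrees with a union of $n$ rays from one point up to an additive error $C\log n$, and it is $C\log n$-hyperbolic.

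Every conformal embedding $g$ of $\Omega_n$ is M\"obius. Hence $g^\#(e^{i\theta})=(a+b\cos(\theta-\theta_0))^{-1}$ with $a>b\ge0$, and $g^\#$ varies by a factor of at most $2$ on some half of the unit circle. The image of this half is an arc $I$ of a circle $\Gamma$. If $\ell$ is the length of $I$, then each point of $I$ lies within $C\ell/n$ of $\partial g(\Omega_n)$.

Suppose that $g(\Omega_n)$ is $A$-uniform. Take two points on the normal to $\Gamma$ at the midpoint of $I$, on opposite sides of $\Gamma$ and at distance $s=c\ell/A$ from it. A uniform curve joining them has length at most $2c\ell$, so for small $c$ it crosses $\Gamma$ in $I$. At the crossing point we get $s\le CA\ell/n$. Hence $A\gtrsim\sqrt n$. Choosing $n$ with $\log n$ comparable to a small multiple of $\delta$ completes the proof.\qed

\end{document}
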